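\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\Bun}{\mathfrak{Bun}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\baselineskip=16pt

\title[Picard bundles and the Hecke stack]{Deformations of the Picard
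bundle via the Hecke stack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{14H60, 14D23, 14J60}


\begin{abstract}
Let $\cM_\xi$ be the moduli space of stable bundles of rank $n$ and
determinant $\xi$ on a curve $X$ of genus $g$, where $\deg\xi$ is prime
to $n$ and exceeds $n(2g-2)$. Biswas, Brambila-Paz and Newstead
identified the first order deformations of a Picard bundle on $\cM_\xi$
with $H^1(X,\cO_X)$. They deduced that the Picard bundles form a
component, isomorphic to the Jacobian, of the moduli space of stable
sheaves on $\cM_\xi$. We give a short proof. The identification is the
connecting homomorphism of a single exact sequence, whose middle term
extends to a bundle without cohomology on the Hecke stack. The proof
applies whenever $(n-1)(g-1)\ge3$, and so in every case of the original
theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth connected complex projective curve of genus $g\ge2$,
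with Jacobian $J$. The spaces of sections of the line bundles of a fixed
degree $d\ge2g-1$ on $X$ form a vector bundle, the Picard bundle, on the
Picard variety $J^d$. Its deformations were determined by G. Kempf
\cite{ke} and S. Mukai \cite{mu}: for non-hyperelliptic $X$, they all come
from translating it and twisting it by line bundles. This paper concerns
the corresponding question in higher rank.

Fix $n\ge2$ and a line bundle $\xi$ on $X$ whose degree $d$ is prime to
$n$ and greater than $n(2g-2)$. The stable bundles of rank $n$ and
determinant $\xi$ have a smooth irreducible projective moduli space
$\cM=\cM_\xi$, and we choose a universal bundle $\cU$ on $X\times\cM$.
For $L\in J$ and $E\in\cM$, stability gives $H^1(X,E\otimes L)=0$. Hence
$$
\cW(L):=p_{\cM*}(\cU\otimes p_X^*L)
$$
is a vector bundle on $\cM$ of rank $N=d+n(1-g)$, again called a
\emph{Picard bundle}. We assume throughout that
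\begin{equation}\label{range}
\kappa:=(n-1)(g-1)\ge3 .
\end{equation}
This excludes only $(g,n)=(2,2),(2,3),(3,2)$.

Our purpose is to give a simple proof of the following theorem of
I.~Biswas, L.~Brambila-Paz and P.~E.~Newstead \cite[Theorem 2.9]{bbn1}.
Their hypotheses ($g\ge5$, or $g=4$ and $n\ge3$, or $g=3$ and $n\ge4$)
imply \eqref{range}.

\medskip
{\bf Theorem \ref{main}.}
{\em For each $L\in J$ there is a canonical isomorphism
$$
H^1(X,\cO_X)\,\cong\,H^1(\cM,\End\cW(L)).
$$
The first order deformations of $\cW(L)$ therefore form a space of
dimension $g$.}
\medskip

We also prove their second main result \cite[Theorem 5.1]{bbn1}. The
Picard bundles are stable \cite{bbgn}. Let $\cM^0_X$ be the connected
component containing $\cW(\cO_X)$ of the moduli space of stable sheaves
on $\cM$.

\medskip
{\bf Theorem \ref{family}.}
{\em The map $\phi:J\to\cM^0_X$, $L\mapsto\cW(L)$, is an isomorphism.
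There are ample determinant line bundles on $\cM^0_X$, and $\phi$ pulls
back the class of each of them to a positive multiple of the theta class.}
\medskip

Thus $\phi$ is an isomorphism of polarised varieties, and $\cM^0_X$
determines $X$ (Corollary \ref{torelli}). The reference given in
\cite{bbn1} for the polarisation needs a correction, which is explained in
Remark \ref{pol}.

For $n=2$ and $L=\cO_X$, Theorem \ref{main} goes back to V. Balaji and
P.~A. Vishwanath \cite{bv}. In arbitrary rank we know of two approaches.
The first is that of \cite{bbn1} and its sequel \cite{bbn2}. There a Hecke
transformation at a fixed point $x\in X$ is used to find the fibres of
certain direct images on $X$. This step involves $(0,1)$-stable bundles,
codimension estimates on both sides of the Hecke correspondence, and the
cohomology of a second moduli space. The direct images are then identified
by an argument along the diagonal of $X\times X$. That step depends on the
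stability of $\cU_x=\cU|_{\{x\}\times\cM}$ and on the computation of
$H^i(\cM,\End\cU_x)$ by M.~S. Narasimhan and S. Ramanan \cite{nr}.

The second approach is to show that the Fourier--Mukai functor
$D^b(X)\to D^b(\cM)$ with kernel $\cU$ is fully faithful. After work of
Narasimhan \cite{na}, A. Fonarev and A. Kuznetsov \cite{fk}, and P.
Belmans and S. Mukhopadhyay \cite{bm}, this was proved for all $g,n\ge2$
by K.-S. Lee and H.-B. Moon \cite{lm}. They use wall-crossing for
parabolic bundles and derived categories of GIT quotients. Their theorem
implies Theorem \ref{main}, even without \eqref{range}, so it is only the
proof of that theorem which we claim as new.

Our proof uses none of these results. We take one idea from
\cite[\S3]{bbn1}: the suitably normalised Hecke transform of $\cU$ is a
sum of copies of $\cO(-1)$ along the fibres of the Hecke correspondence.
We then make two changes. First, the point $x$ is allowed to move. The
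required isomorphism then appears directly as a connecting homomorphism,
so neither the diagonal argument nor the theorem of Narasimhan and Ramanan
is needed. Second, unstable bundles are admitted. The Hecke correspondence
then becomes a projective bundle everywhere, so $(0,1)$-stability and the
geometry of the second moduli space play no part. The only estimate left
is the standard one for the codimension of the unstable locus.

The tools themselves are familiar. Computing cohomology through the Hecke
correspondence is the method of \cite{nr}, and the Hecke stack is standard
in the geometric Langlands programme \cite{la}. Cohomology on the stack of
bundles is compared with cohomology on the moduli space in \cite{bl,te}.
In rank $2$, K. Xu and S.-T. Yau \cite{xy} study $D^b(\cM)$ through the
stack, using Borel--Weil--Bott theory for loop groups.

{\it Notation and assumptions.} The ground field is $\mathbb C$. The
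projection from a product to a factor $Y$ is written $p_Y$, and $K_X$ and
$TX$ are the canonical and tangent bundles of $X$. By \cite{ra}, the group
$\mathrm{Pic}(\cM)$ has an ample generator $\Theta$ and the canonical
bundle of $\cM$ is $\Theta^{-2}$. Kodaira vanishing therefore gives
\begin{equation}\label{fano}
H^i(\cM,\cO_\cM)=0\qquad\text{for } i>0.
\end{equation}
Stacks are algebraic and locally of finite type, and their cohomology is
taken in the lisse-\'etale topology \cite{lmb,ol}. We use the Leray
spectral sequence, and the fact that higher direct images of
quasi-coherent sheaves under open immersions and projective bundles can be
computed on a smooth atlas of the target.

\section{Cohomology of $\cW(L_1)\otimes\cW(L_2)^*$}

Let
$$
\pi=(q,f):P\lra X\times\cM
$$
be the bundle of lines in $\cU\otimes p_X^*TX$, and let
$Q\subset\pi^*(\cU\otimes p_X^*TX)$ be the tautological line bundle. Then
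\begin{equation}\label{proj}
\pi_*\cO_P=\cO_{X\times\cM},\qquad \pi_*Q^*=\cU^*\otimes p_X^*K_X,
\end{equation}
and the higher direct images of $\cO_P$ and $Q^*$ are zero.

The graph $\Gamma\subset X\times P$ of $q$ is a divisor. We identify it
with $P$, so that its normal bundle is $q^*TX$. Put
$\cE=(\Id_X\times f)^*\cU$. The quotient $\cE(\Gamma)/\cE$ is the bundle
$\pi^*(\cU\otimes p_X^*TX)$ on $\Gamma$. Let $\cF\subset\cE(\Gamma)$ be
the inverse image of $Q$, and put $\cV=\cF\otimes p_P^*Q^*$. Since
$\cF/\cE=Q$, we have an exact sequence on $X\times P$
\begin{equation}\label{seq}
0\lra\cE\otimes p_P^*Q^*\lra\cV\lra\cO_\Gamma\lra0 .
\end{equation}
Fix $L_1,L_2\in J$. We shall tensor \eqref{seq} with the line bundle
$$
\Lambda=p_X^*L_1\otimes p_P^*q^*L_2^* .
$$
The two outer terms then give the groups that we wish to compare.

\begin{propn}\label{outer}
For every $i\ge0$ there are canonical isomorphisms
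\begin{align*}
H^i(X\times P,\,\cO_\Gamma\otimes\Lambda)
 &\cong H^i(X,\,L_1\otimes L_2^*),\\
H^{i+1}(X\times P,\,\cE\otimes p_P^*Q^*\otimes\Lambda)
 &\cong H^i(\cM,\,\cW(L_1)\otimes\cW(L_2)^*).
\end{align*}
\end{propn}

\begin{proof}
The restriction of $\Lambda$ to $\Gamma=P$ is $q^*(L_1\otimes L_2^*)$. The
first isomorphism thus follows from \eqref{proj}, \eqref{fano} and the
K\"unneth formula.

For the second, push $\cE\otimes p_P^*Q^*\otimes\Lambda$ forward along
$$
X\times P\stackrel{p_P}{\lra}P\stackrel{\pi}{\lra}X\times\cM
\stackrel{p_\cM}{\lra}\cM,
$$
using the projection formula at each step. Recall that
$H^1(X,E\otimes L_j)=0$ for $E\in\cM$ and $j=1,2$. By base change, the
only nonzero direct image under $p_P$ is
$$
f^*\cW(L_1)\otimes Q^*\otimes q^*L_2^*,
$$
in degree $0$. By \eqref{proj}, the only nonzero direct image of this
under $\pi$ is
$$
p_\cM^*\cW(L_1)\otimes(\cU\otimes p_X^*L_2)^*\otimes p_X^*K_X,
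$$
in degree $0$. By relative Serre duality, the only nonzero direct image of
this under $p_\cM$ is $\cW(L_1)\otimes\cW(L_2)^*$, in degree $1$. The
three Leray spectral sequences degenerate and give the result.
\end{proof}

The middle term is handled by the next proposition, whose proof occupies
Sections \ref{hecke} and \ref{proofsec}.

\begin{propn}\label{vanish}
$H^i(X\times P,\,\cV\otimes\Lambda)=0$ for $i\le\kappa-1$.
\end{propn}

We first draw the consequences.

\begin{thm}\label{ext}
For $L_1,L_2\in J$ and $0\le i\le\kappa-2$ there is a canonical
isomorphism
$$
H^i(X,\,L_1\otimes L_2^*)\,\cong\,
H^i(\cM,\,\cW(L_1)\otimes\cW(L_2)^*).
$$
\end{thm}

\begin{proof}
Tensor \eqref{seq} with $\Lambda$. By Proposition \ref{vanish}, the middle
term has no cohomology in degrees $i$ and $i+1$. The connecting
homomorphism from degree $i$ to degree $i+1$ is therefore bijective.
Proposition \ref{outer} identifies its source and target.
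\end{proof}

\begin{coro}\label{inj}
The Picard bundles are simple, and $\cW(L_1)\cong\cW(L_2)$ only if
$L_1\cong L_2$.
\end{coro}

\begin{proof}
Take $i=0$, and note that a nontrivial line bundle of degree $0$ has no
nonzero section.
\end{proof}

\begin{thm}\label{main}
For each $L\in J$ there is a canonical isomorphism
$$
H^1(X,\cO_X)\,\cong\,H^1(\cM,\End\cW(L)).
$$
The first order deformations of $\cW(L)$ therefore form a space of
dimension $g$.
\end{thm}

\begin{proof}
Since $\kappa\ge3$, we may take $i=1$ and $L_1=L_2=L$ in Theorem
\ref{ext}.
\end{proof}

\begin{rem}
If $\kappa\ge4$, which holds in every case considered in \cite{bbn1},
Theorem \ref{ext} also gives $H^2(\cM,\End\cW(L))=0$. Moreover, the proof
of Theorem \ref{ext} applies unchanged to vector bundles $L_1,L_2$ of any
rank, provided that $H^1(X,E\otimes L_j)=0$ for all $E\in\cM$. It thus
recovers the computation in \cite{bbn2} of the first order deformations of
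generalised Picard bundles.
\end{rem}

\section{The Hecke stack}\label{hecke}

We now repeat the construction of $P$ with no stability condition. The two
lemmas of this section are well known, and we include their proofs.

The stack $\Bun_{n,d}$ of vector bundles of rank $n$ and degree $d$ on $X$
is smooth of pure dimension $n^2(g-1)$. The determinant morphism
$\Bun_{n,d}\to J^d$ is smooth, because its differential is the surjective
trace map $H^1(X,\End E)\to H^1(X,\cO_X)$. These facts hold for every rank
and degree. Let $\fB$ be the fibre over $\xi$. It is smooth of pure
dimension $n^2(g-1)-g$. An object of $\fB$ over a scheme $S$ is a bundle
$E$ of rank $n$ on $X\times S$ whose determinant differs from $p_X^*\xi$
by a line bundle from $S$. Let $\fB^s\subset\fB$ be the open substack of
stable bundles.

\begin{lemma}\label{codim}
The complement of $\fB^s$ in $\fB$ has codimension at least $\kappa+1$.
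\end{lemma}

\begin{proof}
A bundle $E$ in the complement is an extension of vector bundles
$$
0\lra E_1\lra E\lra E_2\lra0,
$$
where the rank $r$ and degree $e$ of $E_1$ satisfy $0<r<n$ and
$ne-rd\ge0$. As $n$ and $d$ are coprime, in fact $ne-rd\ge1$. Only
finitely many pairs $(r,e)$ occur over any quasi-compact open substack of
$\fB$, so we may fix $r$ and $e$.

The pairs $(E_1,E_2)$ with $\det E_1\otimes\det E_2\cong\xi$ form a fibre
of a smooth morphism $\Bun_{r,e}\times\Bun_{n-r,d-e}\to J^d$. This fibre
has dimension
$$
(r^2+(n-r)^2)(g-1)-g .
$$
For a given pair, the stack of extensions is the quotient of
$H^1(X,E_2^*\otimes E_1)$ by the trivial action of
$H^0(X,E_2^*\otimes E_1)$. Its dimension is
$$
-\chi(E_2^*\otimes E_1)=r(n-r)(g-1)-(ne-rd).
$$
The stack of all these extensions therefore has dimension at most the sum
of the two displayed numbers. Its morphism to $\fB$ is representable and
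of finite type, since it is open in a relative Quot scheme. So the same
bound holds for the dimension of the image. Subtracting from
$n^2(g-1)-g$, we find that the image has codimension at least
$$
r(n-r)(g-1)+(ne-rd)\ge\kappa+1. \qedhere
$$
\end{proof}

For a morphism $x:S\to X$, write $\Gamma_x\subset X\times S$ for its
graph. This is a Cartier divisor, which we identify with $S$. The
\emph{Hecke stack} $\fH$ has as its objects over $S$ the triples
$(x,E,Q)$, where $x:S\to X$ is a morphism, $E\in\fB(S)$, and $Q$ is a line
subbundle of $E(\Gamma_x)|_{\Gamma_x}$. By definition $\fH$ is a
projective bundle over $X\times\fB$. To such a triple we attach the
inverse image $F\subset E(\Gamma_x)$ of $Q$.

Let $\fB'$ be the fibre product of $X$ and $\Bun_{n,d+1}$ over $J^{d+1}$,
where $X$ maps to $J^{d+1}$ by $x\mapsto\xi(x)$. Its objects over $S$ are
the pairs $(x,F)$, with $F$ a bundle of rank $n$ on $X\times S$ whose
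determinant differs from $(p_X^*\xi)(\Gamma_x)$ by a line bundle from $S$.

\begin{lemma}\label{second}
The rule $(x,E,Q)\mapsto(x,F)$ defines a morphism $\gamma:\fH\to\fB'$. It
identifies $\fH$ with the $\mathbb P^{n-1}$-bundle of rank one quotients of
$F|_{\Gamma_x}$, and $Q$ with the tautological quotient $\cO_\gamma(1)$.
\end{lemma}

\begin{proof}
We work near a point of $\Gamma_x$, and let $t$ be a local equation of
$\Gamma_x$. Given $(x,E,Q)$, choose a basis $e_1,\dots,e_n$ of $E$ such
that the class of $t^{-1}e_1$ generates $Q$. Then $F$ is free with basis
$t^{-1}e_1,e_2,\dots,e_n$. Hence $F$ is a vector bundle with determinant
$(\det E)(\Gamma_x)$, and $F/E=Q$ is a quotient line bundle of
$F|_{\Gamma_x}$.

Conversely, take $(x,F)\in\fB'(S)$ and a quotient line bundle $Q$ of
$F|_{\Gamma_x}$. Choose a local basis $s_1,\dots,s_n$ of $F$ such that
$s_1$ generates $Q$ and $s_2,\dots,s_n$ map to zero. Then
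$E=\ker(F\to Q)$ is free with basis $ts_1,s_2,\dots,s_n$. Hence
$E\in\fB(S)$, and $Q=F/E$ is a line subbundle of $E(\Gamma_x)/E$. The
local bases show that the two constructions are mutually inverse and
commute with base change.
\end{proof}

\section{Proof of Proposition \ref{vanish}}\label{proofsec}

We need the usual extension theorem for cohomology, in its form for
stacks.

\begin{lemma}\label{hartogs}
Let $V$ be a vector bundle on a smooth stack $\fY$. Let $j:\fY_0\to\fY$ be
an open substack whose complement has codimension at least $\kappa+1$.
Then restriction $H^i(\fY,V)\to H^i(\fY_0,j^*V)$ is bijective for
$i\le\kappa-1$.
\end{lemma}

\begin{proof}
By the Leray spectral sequence, it is enough to show that $V=j_*j^*V$ and
that $R^kj_*j^*V=0$ for $1\le k\le\kappa-1$. Both statements can be
checked on a smooth atlas, so we may assume that $\fY$ is a smooth scheme.
They then say that the local cohomology sheaves $\mathcal H^k_Z(V)$ along
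$Z=\fY\setminus\fY_0$ vanish for $k\le\kappa$. This holds because $V$ has
depth at least $\kappa+1$ at every point of $Z$ \cite[Theorem 3.8]{ha}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{vanish}]
Let $\cG$ be the vector bundle on $X\times\fH$ which assigns to
$(x,E,Q)\in\fH(S)$ the bundle
$$
\bigl(F\otimes p_X^*L_1\otimes p_S^*x^*L_2^*\bigr)\otimes p_S^*Q^*
$$
on $X\times S$. The factor in brackets depends only on $(x,F)$, so it is
pulled back from $X\times\fB'$. By Lemma \ref{second}, the other factor is
$\cO(-1)$ for the $\mathbb P^{n-1}$-bundle
$$
\Id_X\times\gamma:X\times\fH\lra X\times\fB' .
$$
Since $n\ge2$, all direct images of $\cG$ under this map are zero.
Therefore
$$
H^i(X\times\fH,\,\cG)=0\qquad\text{for all } i .
$$

Let $\fH^s\subset\fH$ be the open substack on which $E$ is stable. The
morphism $X\times\fH\to\fB$ is smooth. Hence $X\times\fH$ is smooth and,
by Lemma \ref{codim}, the complement of $X\times\fH^s$ has codimension at
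least $\kappa+1$. Lemma \ref{hartogs} gives
\begin{equation}\label{stable}
H^i(X\times\fH^s,\,\cG)=0\qquad\text{for } i\le\kappa-1 .
\end{equation}

It remains to return from $\fH^s$ to $P$. A morphism $\psi:S\to\cM$ and a
line bundle $A$ on $S$ define the object
$(\Id_X\times\psi)^*\cU\otimes p_S^*A$ of $\fB^s$. As $\cU$ is universal
and stable bundles are simple, this is an isomorphism
$\cM\times B\Gm\cong\fB^s$. Twisting $E$ and $Q$ by $A$ twists $F$ by $A$,
and so leaves $F\otimes p_S^*Q^*$ unchanged. Consequently
$\fH^s\cong P\times B\Gm$, and the restriction of $\cG$ to $X\times\fH^s$
is the pull-back of $\cV\otimes\Lambda$ from $X\times P$. Taking
$\Gm$-invariants is exact, so this pull-back has the same cohomology as
$\cV\otimes\Lambda$. The proposition now follows from \eqref{stable}.
\end{proof}

This completes the proofs of Theorems \ref{ext} and \ref{main}.

\section{The family of Picard bundles}

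Fix $x\in X$, and let $\cL$ be the Poincar\'e bundle on $X\times J$ with
trivial restriction to $\{x\}\times J$. Pull $\cL$ and $\cU$ back to
$X\times J\times\cM$, and let $\widetilde\cW$ be the direct image of their
tensor product on $J\times\cM$. By base change, $\widetilde\cW$ is a vector
bundle which restricts to $\cW(L)$ on $\{L\}\times\cM$. We write $\cW$ for
$\cW(\cO_X)$.

As in \cite{bbn1}, the definition of $\phi$ requires the theorem of
\cite{bbgn}: for $(n,d)=1$ and $d>n(2g-2)$, the bundle $\cW$ is slope
stable with respect to $\Theta$. The isomorphism
$\cM_\xi\to\cM_{\xi\otimes L^n}$, $E\mapsto E\otimes L$, shows that the
same holds for every $\cW(L)$ (see also \cite[Theorem 2.2(i)]{bbn3}). The
stable sheaves on $\cM$ with the Hilbert polynomial of $\cW$ have a
quasi-projective moduli scheme, whose tangent space at a bundle $V$ is
$H^1(\cM,\End V)$ \cite[Theorem 4.3.4 and Corollary 4.5.2]{hl}. The family
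$\widetilde\cW$ thus defines a morphism $\phi$ from $J$ to the connected
component $\cM^0_X$ of this scheme.

We recall the determinant line bundles on $\cM^0_X$
\cite[Theorem 8.1.5]{hl}. Each class $u$ in the Grothendieck group
$K(\cM)$ with $\chi(\cW\otimes u)=0$ defines a line bundle $\lambda(u)$ on
$\cM^0_X$. Its pull-back under the classifying map of a family
$\mathcal A$ on $S\times\cM$ is
$$
\det Rp_{S*}(\mathcal A\otimes p_\cM^*u).
$$
By a polarisation we mean an ample class up to positive multiples. The
Jacobian is polarised by the class $\theta$ of a theta divisor.

\begin{thm}\label{family}
The map $\phi:J\to\cM^0_X$, $L\mapsto\cW(L)$, is an isomorphism.
There are ample determinant line bundles on $\cM^0_X$, and $\phi$ pulls
back the class of each of them to a positive multiple of the theta class.
\end{thm}

\begin{proof}
For the first assertion we follow \cite{bbn1}. Since $J$ is complete and
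$\phi$ is injective (Corollary \ref{inj}), the image $\phi(J)$ is closed
and irreducible of dimension $g$. At a closed point of $\phi(J)$, the
local ring of $\cM^0_X$ thus has dimension at least $g$. Its embedding
dimension is $g$ by Theorem \ref{main}, so it is regular of dimension $g$.
Hence $\phi(J)$ is an irreducible component of $\cM^0_X$ which meets no
other component. As $\cM^0_X$ is connected, $\phi$ is a bijective morphism
of smooth complex varieties, and therefore an isomorphism.

We next compute $\phi^*\lambda(u)$. The class
$v=Rp_{X*}(\cU\otimes p_\cM^*u)\in K(X)$ has rank $\chi(\cU_x\otimes u)$.
Pushing forward from $X\times J\times\cM$ to $J$ in the two possible
orders gives
$$
Rp_{J*}(\widetilde\cW\otimes p_\cM^*u)=Rp_{J*}(\cL\otimes p_X^*v)
\quad\text{in } K(J).
$$
Let $\eta\in H^2(X)$ be the class of a point. Then
$\ch\cL=1+c_1(\cL)-\eta\theta$, with $c_1(\cL)\in H^1(X)\otimes H^1(J)$
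\cite[Chapter VIII, \S2]{acgh}. By Grothendieck--Riemann--Roch, the
right-hand side above has first Chern class $-(\rk v)\theta$. Thus
\begin{equation}\label{c1}
c_1(\phi^*\lambda(u))=-\chi(\cU_x\otimes u)\,\theta .
\end{equation}
In particular, $\lambda(u)$ is ample exactly when this multiple is
positive.

It remains to exhibit such a class $u$. Put $m=\dim\cM$ and
$h=[\cO_\cM]-[\Theta^{-1}]$, let $y$ be a point of $\cM$, and set
$$
u_0=\chi(\cW\otimes h^{m-1})\,[\cO_y]-N\,h^{m-1}.
$$
Then $\chi(\cW\otimes u_0)=0$. For any bundle $V$ on $\cM$, Riemann--Roch
gives
$$
\chi(V\otimes h^{m-1})=c_1(V)\cdot\Theta^{m-1}+(\rk V)\,\chi(h^{m-1}).
$$
We also have $\Theta\cong(\det\cU_x)^{N}\otimes(\det\cW)^{-n}$ (see
\cite{dn} or \cite[(3.2)]{bb}). Therefore
$$
-\chi(\cU_x\otimes u_0)
=\bigl(Nc_1(\cU_x)-nc_1(\cW)\bigr)\cdot\Theta^{m-1}=(\Theta^m)>0,
$$
where $(\Theta^m)$ is the top self-intersection number.
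\end{proof}

\begin{coro}
The Kodaira--Spencer map of $\widetilde\cW$ is bijective at each $L\in J$,
and $\widetilde\cW$ is a complete family, both locally and globally.
\end{coro}

\begin{proof}
The Kodaira--Spencer map is the differential of the isomorphism $\phi$.
Moreover, $\phi$ makes $\widetilde\cW$ a universal family on $\cM^0_X$
\cite[\S4.6]{hl}. So a family of stable sheaves which has connected base
and contains a Picard bundle is a pull-back of $\widetilde\cW$, up to a
line bundle from the base.
\end{proof}

\begin{rem}\label{pol}
For the polarisation of $\cM^0_X$, the paper \cite{bbn1} refers to a
determinant line bundle constructed in \cite[\S4]{bb} on moduli spaces of
bundles over a K\"ahler manifold $Y$. As is noted after Theorem 4.1 of
\cite{bb}, that bundle has zero first Chern class when
$H^1(Y,\mathbb Q)=0$. By \eqref{fano} this is the case for $Y=\cM$, so
that construction, taken literally, does not polarise $\cM^0_X$. We have
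used the standard bundles $\lambda(u)$ instead, and \eqref{c1} shows that
the choice among the ample ones is immaterial. For $u=u_0$, the multiple
$(\Theta^m)$ is $2^{-m}$ times the Chern number $c_1(\cM)^m$. It is
therefore unchanged when $(X,\xi)$ is deformed, as is required in
\cite{bbn1}.
\end{rem}

We end with the Torelli theorem of \cite[Corollary 5.4]{bbn1}.

\begin{coro}\label{torelli}
Let $(X,\xi)$ and $(X',\xi')$ satisfy our standing assumptions. If the
polarised varieties $\cM^0_X$ and $\cM^0_{X'}$ are isomorphic, then so are
the curves $X$ and $X'$.
\end{coro}

\begin{proof}
By Theorem \ref{family}, there is an isomorphism between the Jacobians
under which $\theta'$ corresponds to a positive multiple of $\theta$.
After a translation it preserves the origins. Both theta classes have top
self-intersection $g!$, so the multiple is $1$. Torelli's theorem for
curves now applies.
\end{proof}

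\end{document}
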